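\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vep}{\varepsilon}
\newcommand{\halmos}{\quad\hfill\mbox{$\Box$}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}

\title{Transition densities for strongly degenerate time inhomogeneous SDEs: a proof without the Malliavin matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of H\"opfner, L\"ocherbach and Thieullen: a time inhomogeneous stochastic differential equation with locally smooth coefficients has a continuous transition density wherever the weak H\"ormander condition holds. We bound the Fourier transform by resampling a small part of the noise and integrating by parts in one real variable. The proof uses neither H\"ormander's theorem nor the Malliavin covariance matrix. It also shows that the density is $C^\infty$ in the end point and jointly continuous in the starting point and the end point.
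\end{abstract}

\section{Introduction}

In this paper we consider degenerate stochastic differential equations (SDEs) with a time dependent drift and with coefficients that are only locally smooth. H\"opfner, L\"ocherbach and Thieullen proved that, near any point where the weak H\"ormander condition holds, such an equation has a transition density which is continuous in the end point and lower semi-continuous in the starting point (Theorems 1 and 2 of \cite{HLT}, see also \cite{HLT2}). Their motivation is the Hodgkin-Huxley neuron with random input. There a single Brownian motion drives five variables, so brackets with the drift are indispensable.

The proof in \cite{HLT} rests on the integration by parts formula of Malliavin calculus, on De Marco's bounds for the resulting weights \cite{DM}, and on a time dependent extension of the Kusuoka-Stroock estimate for the inverse of the Malliavin matrix \cite{KS}. This part of the theory has been shortened several times (see \cite{Norris}, \cite{KT} and especially \cite{Hairer}), but two substantial tasks remain in these treatments. One has to control iterated integrations by parts whose weights contain the inverse matrix. One also has to prove that this inverse has all moments, which is done through small ball estimates such as Norris' lemma. Densities can alternatively be obtained from H\"ormander's hypoellipticity theorem \cite{Hor}, as in \cite{IK}. The work then lies in the subelliptic estimates and the regularity bootstrap behind that theorem (see \cite{Bra}).

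We proceed differently. To estimate the Fourier transform at a frequency $\xi$, we write the driving noise as $\sqrt{1-\vep^2}\,W+\vep W'$ with $\vep=|\xi|^{-1/2}$, and we average over $W'$ first. If $\Gamma$ is this partial average, the Fourier transform is bounded by the total mass of the measure $Q=|\Gamma|\cdot\PP$. At the scale $\vep$ the phase is linear in a shift of $W'$, up to a term with bounded derivatives. An ordinary integration by parts therefore shows that the diffusion vector field, transported by the flow, is almost orthogonal to $\xi$ in every $L^p(Q)$. A Taylor formula passes this property on to the Lie brackets. Since the brackets span $\bbr^m$, the mass of $Q$ must be very small. The argument needs no covariance matrix and no Skorokhod integral, and the only negative moment it uses is that of the norm of a finite dimensional Gaussian vector.

Several ingredients are borrowed. Estimating a Fourier transform on a final time interval whose length depends on $\xi$ comes from \cite{FP} and \cite{DM}, and is also the scheme of \cite{HLT}. Integrating by parts through a shift of the noise is Bismut's idea \cite{Bismut}. The rotation of $W$ towards an independent copy is the one in Mehler's formula; it is applied to stochastic equations in \cite{GY} and \cite{GZ}. Auxiliary Gaussian variables are used for related purposes in \cite{HMP} and \cite{PS}, there together with Malliavin-type matrices. The induction over brackets is classical (cf.\ \cite{Norris}, \cite{Hairer}). Our version of it, which replaces Norris' lemma, reads coefficients off Brownian increments in the spirit of Hairer and Pillai \cite{HP}. What we have not found elsewhere is the estimate under $Q$ (Proposition \ref{prop:shift}) and the idea of running the induction under this measure.

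Section \ref{sec:model} contains the assumptions and the standard facts that we quote. In Section \ref{sec:dens} we state the two theorems and reduce them to one estimate. This estimate is proved in Section \ref{sec:key}.

\section{The Model}\label{sec:model}

\subsection{Assumptions}

Let $b:[0,\infty[\,\times\bbr^m\to\bbr^m$ be smooth, let $\sigma:\bbr^m\to\bbr^m$ be measurable, and let $W$ be a real Brownian motion. We study
\begin{equation}\label{eq:sde}
X_t=x+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s
\end{equation}
and write $\EE_x$ when we want to display the starting point. The assumptions and their labels are those of \cite{HLT}.

\medskip
{\bf (H1)} Strong existence and uniqueness hold for (\ref{eq:sde}). There are compact boxes (products of intervals) $K_1\subset K_2\subset\cdots$ such that, for each starting point in $E:=\bigcup_nK_n$, the times $T_n:=\inf\{s:X_s\notin K_n\}$ tend to infinity almost surely.

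\medskip
{\bf (H2)} For all $n$ and $T$, we have $\sigma\in C_b^\infty(K_n,\bbr^m)$, and $b$ is bounded on $[0,T]\times K_n$ together with each of its derivatives in time and space.

\medskip
Assumption {\bf (H3)} of \cite{HLT} concerns the input of the neuron models and will not be needed. Since the $K_n$ are increasing boxes, $E$ is a product of intervals and every compact subset of $E$ lies in some $K_n$.

\subsection{Tools from stochastic calculus}

Besides It\^o's formula and the basic theory of SDEs with Lipschitz coefficients, we use three textbook facts. None of them involves a non-degeneracy assumption.

\medskip
{\bf (T1)} \emph{Burkholder-Davis-Gundy inequality.} For progressively measurable $H$ and $p\ge2$,
$$
\Big\|\sup_{s'\in[s,s+\tau]}\Big|\int_s^{s'}H_u\,dW_u\Big|\,\Big\|_{L^p}\le C_p\,\tau^{1/2}\sup_{u\in[s,s+\tau]}\|H_u\|_{L^p}.
$$

{\bf (T2)} \emph{Cameron-Martin formula.} If $(W,W')$ is a planar Brownian motion and $h\in L^2([0,\infty[)$ is deterministic, then $(W,\,W'+\int_0^\cdot h\,du)$ is a planar Brownian motion under the probability $\exp(-\int h\,dW'-\frac12\int h^2du)\cdot\PP$.

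\medskip
{\bf (T3)} \emph{Smooth dependence on the initial point} (\cite{Kunita}, Section 4.6). Consider an It\^o equation on a time interval of length at most $1$, whose coefficients are measurable in time, smooth in space, and bounded together with each of their space derivatives. Its solution has a version which is $C^\infty$ in the initial point. The derivatives solve the formally differentiated equations, and the Jacobian matrix is invertible. For $p<\infty$, the $L^p$ norms of each derivative of order at least one, and of the inverse Jacobian, are bounded in terms of $p$, the order, the dimensions and the bounds on the coefficients only. Parameters of the equation are covered by treating them as additional constant coordinates.

\section{Smoothness of densities under a local weak H\"ormander condition}\label{sec:dens}

\subsection{The H\"ormander condition with a time dependent drift}

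We write $\partial V$ for the Jacobian matrix in space of a vector field $V$. Let $\tilde b:=b-\frac12(\partial\sigma)\sigma$ be the Stratonovich drift, and put $A_0:=\frac{\partial}{\partial t}+\tilde b$ and $A_1:=\sigma$. To each finite word $\alpha$ in the letters $0$ and $1$ we attach a vector field $V_\alpha(s,y)$ by $V_\emptyset:=\sigma$ and
\begin{align*}
V_{\alpha0}&:=[A_0,V_\alpha]=\frac{\partial V_\alpha}{\partial t}+(\partial V_\alpha)\tilde b-(\partial\tilde b)V_\alpha,\\
V_{\alpha1}&:=[A_1,V_\alpha]=(\partial V_\alpha)\sigma-(\partial\sigma)V_\alpha .
\end{align*}
The weight $\|\alpha\|$ counts each letter $1$ once and each letter $0$ twice. Fix $t>0$ and $y_0\in E$, and let $B_R$ be the open ball with center $y_0$ and radius $R$. The local weak H\"ormander condition at $(t,y_0)$ reads as follows.

\medskip
{\bf (H4)} There are $r\in\,]0,t[$, $R\in\,]0,1]$, $c>0$ and an integer $L\geq1$ such that $B_{5R}\subset E$ and
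$$
\sum_{\|\alpha\|\le L-1}\langle\eta,V_\alpha(s,y)\rangle^2\ge c\qquad\mbox{for all } s\in[t-r,t],\ y\in B_{3R},\ |\eta|=1 .
$$
We shall use this inequality only for $s=t$.

\subsection{Existence and regularity of local densities}

We start from the usual consequence of Fourier inversion.

\begin{prop}\label{prop:fourier}
Let $\nu$ be a finite measure on $\bbr^m$. If $\hat\nu(\xi):=\int e^{i\langle\xi,y\rangle}\nu(dy)$ decays faster than every power of $|\xi|$, then $\nu$ has the $C^\infty$ density $y\mapsto(2\pi)^{-m}\int e^{-i\langle\xi,y\rangle}\hat\nu(\xi)\,d\xi$.
\end{prop}

The next two statements contain Theorems 1 and 2 of \cite{HLT}.

\begin{theo}\label{theo:main}
Assume {\bf (H1)}, {\bf (H2)}, and {\bf (H4)} at $(t,y_0)$. For every starting point $x\in E$, the law of $X_t$ has a density $p_{0,t}(x,\cdot)\in C^\infty(B_R)$ on $B_R$. This density and each of its derivatives in $y$ are bounded on $E\times B_R$.
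\end{theo}

\begin{theo}\label{theo:cont}
Under the same assumptions, $p_{0,t}$ is continuous on $E\times B_R$. In particular it is lower semi-continuous in $x$.
\end{theo}

\noindent{\bf Proof of Theorem \ref{theo:main}.}
Choose smooth functions $\Phi,\chi,\kappa:\bbr^m\to[0,1]$ which are equal to $1$ on $B_R$, $B_{2R}$, $B_{4R}$ and have compact support in $B_{2R}$, $B_{3R}$, $B_{5R}$, respectively. By {\bf (H2)}, the functions $\bar b:=\kappa b$ and $\bar\sigma:=\kappa\sigma$ are smooth, and they are bounded on $[0,t]\times\bbr^m$ together with each of their derivatives. For $\xi\ne0$ put
\begin{equation}\label{eq:scales}
f_\xi(y):=e^{i\langle\xi,y\rangle}\Phi(y),\qquad \vep:=|\xi|^{-1/2},\qquad \rho_j:=\vep^{2^{-j}/3},\qquad\delta:=\rho_{L-1}^2 .
\end{equation}
We take $|\xi|$ so large that $\vep\le\frac12$ and $\delta\le t$. Note that $\vep=\rho_0^3$, that $\rho_{j-1}=\rho_j^2$, and that $\delta$ is a fixed negative power of $|\xi|$. Constants will never depend on $\xi$ or on starting points.

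On $I:=[t-\delta,t]$, let $\bar X(y)$ be the solution of
\begin{equation}\label{eq:bar}
d\bar X_s=\bar b(s,\bar X_s)\,ds+\bar\sigma(\bar X_s)\,dW_s,\qquad\bar X_{t-\delta}=y .
\end{equation}
In Section \ref{sec:key} we prove that, for every integer $N\ge2$,
\begin{equation}\label{eq:key}
\sup_{y\in\bbr^m}\big|\EE f_\xi(\bar X_t(y))\big|\le C_N\,\delta^{N/2}.
\end{equation}

Let us compare $X$ with $\bar X:=\bar X(X_{t-\delta})$. By It\^o's formula, $\chi(X_s)$ and $\chi(\bar X_s)$ are It\^o processes whose coefficients are bounded by a constant. By {\bf (T1)} and Markov's inequality, outside an event of probability at most $C_N\delta^{N/2}$, both have oscillation less than $1$ on $I$. Outside this event we claim that $f_\xi(X_t)=f_\xi(\bar X_t)$. Indeed, if neither $X_t$ nor $\bar X_t$ lies in $B_{2R}$, both sides vanish. If one of the two paths ends in $B_{2R}$, where $\chi=1$, then it stays in $\{\chi>0\}\subset B_{3R}$ throughout $I$. By pathwise uniqueness for (\ref{eq:bar}) the two paths agree until they leave $B_{4R}$, so $X_t=\bar X_t$.

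Since $X_{t-\delta}$ is independent of the later increments of $W$, the claim and (\ref{eq:key}) give
\begin{equation}\label{eq:decay}
\sup_{x\in E}\big|\EE_xf_\xi(X_t)\big|\le C_N\,\delta^{N/2}\qquad\mbox{for every }N\geq2 .
\end{equation}
So the left hand side, which is at most $1$ for all $\xi$, decays faster than every power of $|\xi|$. We apply Proposition \ref{prop:fourier} to the law of $X_t$ multiplied by $\Phi$. As $\Phi=1$ on $B_R$, the density of $X_t$ on $B_R$ is
\begin{equation}\label{eq:density}
p_{0,t}(x,y)=\frac1{(2\pi)^m}\int_{\bbr^m}e^{-i\langle\xi,y\rangle}\,\EE_xf_\xi(X_t)\,d\xi .
\end{equation}
Differentiation under the integral gives the uniform bounds. \halmos

\medskip
\noindent{\bf Proof of Theorem \ref{theo:cont}.}
By (\ref{eq:decay}), (\ref{eq:density}) and dominated convergence, it suffices to show that $X_t$ is continuous in probability as a function of $x\in E$. Let $X$ and $X'$ start from $x$ and $x'$ in $E$ and be driven by the same $W$. Both stay in $E$ by {\bf (H1)}.

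Fix $n$ with $x\in K_n$. Each endpoint of a side of $K_n$ is either an endpoint of the corresponding side of $E$, or is overtaken by a later box. Hence there is an $n'$ such that, for all small $\gamma>0$, the points of $E$ within distance $\gamma$ of $K_n$ belong to $K_{n'}$. Suppose $|x-x'|<\gamma$ and put $T:=t\wedge T_n\wedge\inf\{s:|X_s-X'_s|\ge\gamma\}$, where $T_n$ refers to $X$. Up to time $T$ both paths lie in $K_{n'}$, where the coefficients are Lipschitz. Gronwall's lemma gives $\EE|X_T-X'_T|^2\le C_{n'}|x-x'|^2$, and therefore
$$
\PP(|X_t-X'_t|\ge\gamma)\le\PP(T_n\le t)+C_{n'}\gamma^{-2}|x-x'|^2 .
$$
Thus $\limsup_{x'\to x}\PP(|X_t-X'_t|\ge\gamma)\le\PP(T_n\le t)$ for all small $\gamma$, hence for all $\gamma>0$. The right hand side tends to $0$ as $n\to\infty$. \halmos

\section{Proof of (\ref{eq:key})}\label{sec:key}

Fix $y$ and $\xi$, and write $\bar X=\bar X(y)$ and $\xi=\vep^{-2}\eta$ with $|\eta|=1$. In this section $\tilde b$ and the $V_\alpha$ are built from $\bar b$ and $\bar\sigma$. They are then bounded on $[0,t]\times\bbr^m$, and they are unchanged on $B_{4R}$.

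\subsection{Resampling the noise}

Let $W'$ be a Brownian motion independent of $W$. Let $X^\vep$ solve (\ref{eq:bar}) with $W$ replaced by the Brownian motion $\sqrt{1-\vep^2}\,W+\vep W'$. Define a random variable and a measure on the underlying probability space $\Omega$ by
$$
\Gamma:=\EE\big(f_\xi(X^\vep_t)\,\big|\,W\big),\qquad Q:=|\Gamma|\cdot\PP .
$$
We have $Q\le\PP$ because $|f_\xi|\le1$. Since $X^\vep$ and $\bar X$ have the same law,
\begin{equation}\label{eq:mass}
|\EE f_\xi(\bar X_t)|=|\EE\Gamma|\le Q(\Omega).
\end{equation}

We write $U=O(\lambda)$ if $\|U\|_{L^p(\PP)}\le C_p\lambda$ for all integers $p\ge1$, and $U=O_Q(\lambda)$ if the same bounds hold in $L^p(Q)$. The constants may depend on a word $\alpha$ or on an order of differentiation. They are uniform in $\xi$, in $y$, in all times in $I$, and in the parameters $\theta,z,v$ introduced below. By $Q\le\PP$ and the Cauchy-Schwarz inequality, an $O(\lambda)$ is an $O_Q(\lambda)$, and
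$$
O(\lambda)\,O(\mu)=O(\lambda\mu),\qquad O_Q(\lambda)\,O(\mu)=O_Q(\lambda\mu).
$$

Let $J_s$ be the Jacobian matrix of $y\mapsto\bar X_s(y)$. For $s\in I$ we put
$$
Z_\alpha(s):=J_s^{-1}V_\alpha(s,\bar X_s),\qquad Y_\alpha(s):=\langle\eta,J_tZ_\alpha(s)\rangle .
$$
By {\bf (T3)}, all of $J_s$, $Z_\alpha(s)$ and $Y_\alpha(s)$ are $O(1)$. We are going to show that the $Y_\alpha$ are much smaller under $Q$.

\begin{prop}\label{prop:shift}
For $[s,s+\tau]\subset I$ we have $\displaystyle D:=\int_s^{s+\tau}Y_\emptyset(u)\,du=O_Q(\vep)$.
\end{prop}

\noindent{\bf Proof.}
For $|\theta|,|z|\le\frac12$, let $X^{\theta,z}$ solve (\ref{eq:bar}) with $dW_u$ replaced by
$$
\sqrt{1-\theta^2}\,dW_u+\theta\,dW'_u+z\,1_{[s,s+\tau]}(u)\,du .
$$
Thus $X^{0,0}=\bar X$ and $X^{\vep,0}=X^\vep$. We apply {\bf (T3)}, after cutting off the coefficients for larger values of the parameters. It shows that $X_t^{\theta,z}$ is smooth in $(\theta,z)$ and that its derivatives of order at least one are $O(1)$. Put $F(\theta,z):=\langle\eta,X^{\theta,z}_t\rangle$. At $(0,0)$, the process $\partial_zX^{\theta,z}$ starts from $0$ and solves the same linear equation as $J$, with the additional term $\bar\sigma(\bar X_u)1_{[s,s+\tau]}(u)\,du$. Variation of constants gives
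$$
\partial_zF(0,0)=\Big\langle\eta,\;J_t\int_s^{s+\tau}J_u^{-1}\bar\sigma(\bar X_u)\,du\Big\rangle=D .
$$

For $|v|\le1$, let $M(v):=\exp\big(-v(W'_{s+\tau}-W'_s)-v^2\tau/2\big)$. By {\bf (T2)} with $h=v1_{[s,s+\tau]}$, the law of $(W,X^{\vep,\vep v})$ under $M(v)\cdot\PP$ is the law of $(W,X^\vep)$ under $\PP$. Hence
$$
\Gamma=\EE\big(f_\xi(X_t^{\vep,\vep v})\,M(v)\,\big|\,W\big)\qquad\mbox{for each }v\in[-1,1].
$$
We integrate this against a fixed function $g\in C_c^\infty(]-1,1[)$ with $\int g=1$ and obtain
\begin{equation}\label{eq:osc}
\Gamma=\EE\Big(\int e^{ivD/\vep}\,a(v)\,dv\,\Big|\,W\Big),
\end{equation}
where
$$
a(v):=g(v)\,M(v)\,\Phi(X_t^{\vep,\vep v})\,e^{i\psi(v)},\qquad\psi(v):=\vep^{-2}F(\vep,\vep v)-vD/\vep .
$$
The function $\psi$ is real, and its derivatives contain no negative power of $\vep$:
\begin{align*}
\psi'(v)&=\frac{\partial_zF(\vep,\vep v)-\partial_zF(0,0)}{\vep}=\int_0^1(\partial_\theta\partial_zF+v\,\partial_z^2F)(\lambda\vep,\lambda\vep v)\,d\lambda=O(1),\\
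\psi^{(k)}(v)&=\vep^{k-2}\,\partial_z^kF(\vep,\vep v)=O(1),\qquad k\ge2 .
\end{align*}
The other three factors of $a$, and all their derivatives in $v$, are $O(1)$ as well (for $M$, recall that $\tau\le1$). Therefore $a^{(N)}(v)=O(1)$ for every $N$.

Now $D$ is a function of $W$ alone, so it can be moved inside the conditional expectation in (\ref{eq:osc}). Integrating by parts $N$ times in $v$, we get
$$
(-iD/\vep)^N\,\Gamma=\EE\Big(\int e^{ivD/\vep}\,a^{(N)}(v)\,dv\,\Big|\,W\Big).
$$
Taking absolute values and expectations yields $\int|D/\vep|^N\,dQ\le\int_{-1}^1\EE|a^{(N)}(v)|\,dv\le C_N$. \halmos

\subsection{Passing to the Lie brackets}

The Jacobian solves $dJ_s=(\partial\tilde b)J_s\,ds+(\partial\bar\sigma)J_s\circ dW_s$, so its inverse solves $dJ_s^{-1}=-J_s^{-1}(\partial\tilde b)\,ds-J_s^{-1}(\partial\bar\sigma)\circ dW_s$. Here $\circ$ denotes Stratonovich integration, and the coefficients are evaluated at $(s,\bar X_s)$. The product rule and the definition of the brackets give
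\begin{equation}\label{eq:dZ}
dZ_\alpha=Z_{\alpha0}\,ds+Z_{\alpha1}\circ dW_s=\big(Z_{\alpha0}+\tfrac12Z_{\alpha11}\big)\,ds+Z_{\alpha1}\,dW_s .
\end{equation}
For $[s,s+\tau]\subset I$ and $\Delta:=W_{s+\tau}-W_s$, we deduce the expansions
\begin{align}
Y_\alpha(s+\tau)-Y_\alpha(s)&=O(\tau^{1/2}),\label{eq:t0}\\
Y_\alpha(s+\tau)-Y_\alpha(s)&=Y_{\alpha1}(s)\Delta+O(\tau),\label{eq:t1}\\
Y_\alpha(s+\tau)-Y_\alpha(s)&=Y_{\alpha1}(s)\Delta+\tfrac12Y_{\alpha11}(s)\Delta^2+Y_{\alpha0}(s)\tau+O(\tau^{3/2}).\label{eq:t2}
\end{align}
To see this, consider first the adapted processes $Z$ in place of $Y$. The first line follows from (\ref{eq:dZ}) and {\bf (T1)}. The second follows by inserting the first, for $Z_{\alpha1}$, into the It\^o integral in (\ref{eq:dZ}). For the third, insert the first line into the drift and the second into the It\^o integral, and use $\int_s^{s+\tau}(W_u-W_s)\,dW_u=\frac12(\Delta^2-\tau)$. Finally take the scalar product with $J_t^*\eta=O(1)$. This factor is not adapted, but it enters only after all stochastic integrals have been estimated.

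\begin{prop}\label{prop:brackets}
For $\|\alpha\|\le L-1$ and $s\in I$ we have $Y_\alpha(s)=O_Q(\rho_{\|\alpha\|})$.
\end{prop}

\noindent{\bf Proof.}
We use induction on $j=\|\alpha\|$. Among the words of weight $j$, those ending in $1$ are treated first. Put $\rho:=\rho_j$ and $\tau:=\rho^2$, so that $\tau\le\delta$ by (\ref{eq:scales}). We may assume $s\le t-\tau$, because for larger $s$ we have $Y_\alpha(s)-Y_\alpha(t-\tau)=O(\rho)$ by (\ref{eq:t0}).

\smallskip
\emph{The empty word.} Here $\vep=\rho^3$. By (\ref{eq:t0}) and Proposition \ref{prop:shift},
$$
\rho^2\,Y_\emptyset(s)=\int_s^{s+\tau}Y_\emptyset(u)\,du+O(\rho^3)=O_Q(\rho^3).
$$

\emph{The case $\alpha=\beta1$.} The induction hypothesis gives $Y_\beta=O_Q(\rho^2)$ on $I$. By (\ref{eq:t1}),
\begin{equation}\label{eq:prod}
Y_\alpha(s)\,(W_{s+u}-W_s)=O_Q(\rho^2),\qquad0\le u\le\tau .
\end{equation}
Given $p$, take $k:=2p+1$ and $S:=\rho^{-1}\sum_{l=1}^k|W_{s+l\tau/k}-W_s|$. By scaling, $S$ has the law of the $\ell^1$ norm of $(W_{1/k},W_{2/k},\dots,W_1)$. This vector has a bounded density on $\bbr^k$ and $k>2p$, so $\EE S^{-2p}$ is a finite constant depending only on $p$. By the Cauchy-Schwarz inequality, $Q\le\PP$ and (\ref{eq:prod}),
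$$
\|Y_\alpha(s)\|_{L^p(Q)}\le\|Y_\alpha(s)\,S\|_{L^{2p}(Q)}\,\|S^{-1}\|_{L^{2p}(\PP)}\le C_p\,\rho .
$$

\emph{The case $\alpha=\beta0$.} The words $\beta$, $\beta1$ and $\beta11$ have weights $j-2$, $j-1$ and $j$, and all three have already been treated. Thus $Y_\beta=O_Q(\rho^4)$, $Y_{\beta1}=O_Q(\rho^2)$ and $Y_{\beta11}=O_Q(\rho)$. Since $\Delta=O(\rho)$, formula (\ref{eq:t2}) for the word $\beta$ gives $\rho^2\,Y_\alpha(s)=O_Q(\rho^3)$. \halmos

\subsection{The total mass of $Q$}

At the final time the Jacobians cancel, and $Y_\alpha(t)=\langle\eta,V_\alpha(t,\bar X_t)\rangle$. By {\bf (H4)} and Proposition \ref{prop:brackets},
$$
\sqrt c\;1_{\{\bar X_t\in B_{3R}\}}\le\sum_{\|\alpha\|\le L-1}|Y_\alpha(t)|=O_Q(\delta^{1/2}).
$$
Taking $N$-th moments under $Q$ gives $Q(\bar X_t\in B_{3R})\le C_N\delta^{N/2}$.

The event $\{\bar X_t\notin B_{3R}\}$ is determined by $W$, and $|\Gamma|\le\PP(X^\vep_t\in B_{2R}\,|\,W)$. Moreover $X^\vep_t-\bar X_t=\int_0^\vep\partial_\theta X_t^{\theta,0}\,d\theta=O(\vep)$. Hence
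$$
Q(\bar X_t\notin B_{3R})\le\PP\big(|X^\vep_t-\bar X_t|\ge R\big)\le C_N\,\vep^N\le C_N\,\delta^{N/2}.
$$
Adding the two bounds and using (\ref{eq:mass}), we obtain (\ref{eq:key}). \halmos

\begin{thebibliography}{99}

\bibitem{Bismut} J.-M. Bismut. Martingales, the Malliavin calculus and hypoellipticity under general H\"ormander's conditions. \emph{Z. Wahrsch. Verw. Gebiete} 56 (1981), 469--505.

\bibitem{Bra} M. Bramanti. On the proof of H\"ormander's hypoellipticity theorem. \emph{Le Matematiche} 75 (2020), 3--26.

\bibitem{DM} S. De Marco. Smoothness and asymptotic estimates of densities for SDEs with locally smooth coefficients and applications to square root-type diffusions. \emph{Ann. Appl. Probab.} 21 (2011), 1282--1321.

\bibitem{FP} N. Fournier and J. Printems. Absolute continuity for some one-dimensional processes. \emph{Bernoulli} 16 (2010), 343--360.

\bibitem{GY} S. Geiss and J. Ylinen. Decoupling on the Wiener space, related Besov spaces, and applications to BSDEs. arXiv:1409.5322.

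\bibitem{GZ} S. Geiss and X. Zhou. Regularity of stochastic differential equations on the Wiener space by coupling. arXiv:2412.10836.

\bibitem{Hairer} M. Hairer. On Malliavin's proof of H\"ormander's theorem. \emph{Bull. Sci. Math.} 135 (2011), 650--666.

\bibitem{HP} M. Hairer and N. S. Pillai. Regularity of laws and ergodicity of hypoelliptic SDEs driven by rough paths. \emph{Ann. Probab.} 41 (2013), 2544--2598.

\bibitem{HMP} R. Herry, D. Malicet and G. Poly. Superconvergence phenomenon in Wiener chaoses. arXiv:2303.02628.

\bibitem{HLT} R. H\"opfner, E. L\"ocherbach and M. Thieullen. Transition densities for strongly degenerate time inhomogeneous random models. arXiv:1310.7373.

\bibitem{HLT2} R. H\"opfner, E. L\"ocherbach and M. Thieullen. Strongly degenerate time inhomogeneous SDEs: densities and support properties. Application to a Hodgkin-Huxley system with periodic input. arXiv:1410.0341.

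\bibitem{Hor} L. H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.} 119 (1967), 147--171.

\bibitem{IK} K. Ichihara and H. Kunita. A classification of the second order degenerate elliptic operators and its probabilistic characterization. \emph{Z. Wahrsch. Verw. Gebiete} 30 (1974), 235--254.

\bibitem{KT} T. Komatsu and A. Takeuchi. Simplified probabilistic approach to the H\"ormander theorem. \emph{Osaka J. Math.} 38 (2001), 681--691.

\bibitem{Kunita} H. Kunita. \emph{Stochastic Flows and Stochastic Differential Equations.} Cambridge University Press, 1990.

\bibitem{KS} S. Kusuoka and D. Stroock. Applications of the Malliavin calculus, Part II. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 32 (1985), 1--76.

\bibitem{Norris} J. Norris. Simplified Malliavin calculus. \emph{S\'eminaire de Probabilit\'es XX}, Lecture Notes in Math. 1204, Springer, 1986, 101--130.

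\bibitem{PS} N. S. Pillai and A. Smith. Kac's walk on rotation matrices mixes in $n^2\log n$ steps. arXiv:2604.23828.

\end{thebibliography}

\end{document}
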